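\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newcommand{\Z}{\mathbb{Z}}

\title{Triple exponential bounds for the block pumping lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language has block pumping constant $k$ if, whenever $k$ cuts are marked in a word, the part between some two of them may be deleted or repeated any number of times without changing whether the word is in the language. In 1981, Ehrenfeucht, Parikh and Rozenberg used Ramsey's theorem to show that the languages with such a constant are exactly the regular ones. Their proof gives an automaton whose size is triple exponential in $k$. We show that all three exponentials are needed: over $q \geq 2$ letters, the number of states required in the worst case is $2^{q^{2^{\Theta(k)}}}$, for deterministic and nondeterministic automata alike. For Varricchio's characterisation of the regular languages, which asks for repetition but not deletion, we prove a quadruple exponential lower bound.
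\end{abstract}

\section{Introduction}

Pumping lemmas are among the oldest tools in the theory of formal languages. They express the fact that a machine with limited memory must repeat itself on a long input. Most of them, including the textbook lemma for regular languages, give conditions which are necessary but not sufficient. A well-known exception is the block pumping lemma of Ehrenfeucht, Parikh and Rozenberg~\cite{EPR}, whose converse is one of the classical applications of Ramsey's theorem in computer science. In this paper, we determine how efficient this converse is.

Let $w = w_0 w_1 \dots w_{n-1}$ be a word. A {\it cut} of $w$ is an integer $p$ with $0 \leq p \leq n$, thought of as the point reached after reading $p$ letters. For cuts $p \leq r$, we write $w[p,r) = w_p \dots w_{r-1}$. Given cuts $p < r$ and an integer $m \geq 0$, let
\[w^{(m)} = w[0,p)\, w[p,r)^m\, w[r,n).\]
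We say that the pair $p < r$ is {\it $m$-good} for a language $L$ if $w$ and $w^{(m)}$ are either both in $L$ or both outside $L$. The language $L$ has {\it block pumping constant $k$} if any $k$ distinct cuts of any word include a pair which is $m$-good for all $m \geq 0$. If we only ask for a $0$-good pair, we say that $L$ has {\it cancellation constant $k$}. We do not require $k$ to be minimal.

By the pigeonhole principle, a language accepted by a deterministic automaton with $n$ states has block pumping constant $n+1$. Ehrenfeucht, Parikh and Rozenberg proved that, conversely, every language with a cancellation constant is regular. To measure the cost of passing from the constant back to an automaton, let $f(k,q)$ be the largest number of states in the minimal deterministic automaton of a language over $q$ letters with block pumping constant $k$. For $q \geq 2$, the argument in~\cite{EPR} gives
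\begin{equation} \label{eq:upper}
f(k,q) \leq 2^{q^{4^k}}.
\end{equation}

In the other direction, an exponential lower bound is easy. Block pumping constants are unchanged when a language is reversed, while the number of states may grow exponentially. Block pumping has since been studied by Varricchio~\cite{V}, by Chak, Freivalds, Stephan and Tan~\cite{CFST} and by Hobor, Li and Stephan~\cite{HLS}, and there is a growing literature on the constants in other pumping lemmas (see~\cite{DJ, HR}). However, we know of no earlier improvement to the number of exponentials in either bound. Our main result closes the gap by showing that~\eqref{eq:upper} has the correct form.

\begin{theorem} \label{thm:main}
There are absolute constants $c, k_0 > 0$ such that, for all $q \geq 2$ and $k \geq k_0$, some language over $q$ letters has block pumping constant $k$ but is not accepted by any nondeterministic automaton with fewer than $2^{q^{2^{ck}}}$ states. In particular,
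\[f(k,q) = 2^{q^{2^{\Theta(k)}}}.\]
\end{theorem}

Since the upper bound only uses deletion, the same estimate holds for languages with cancellation constant $k$.

The topmost exponential in~\eqref{eq:upper} is a Ramsey number. It enters through the fact that two languages with constant $k$ are equal if they agree on all words of length less than $4^k$. Ramsey's theorem also shows that the intersection of two such languages has constant $4^k$. Our second result says that the exponential loss is unavoidable in both places. Here and in the next theorem, $c$ and $k_0$ are as in Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:ramsey}
Let $k \geq k_0$. Among the binary languages with block pumping constant $k$, there are
\begin{enumerate}
\item[(i)] two distinct languages which agree on all words of length at most $2^{ck}$, and
\item[(ii)] two languages whose intersection has no cancellation constant smaller than $2^{ck}$.
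\end{enumerate}
\end{theorem}

We also consider what happens when deletion is dropped from the definition. Say that $L$ has {\it positive pumping constant $k$} if any $k$ distinct cuts of any word include a pair which is $m$-good for all $m \geq 1$. Answering a question from~\cite{EPR}, Varricchio~\cite{V} proved that this weaker condition still implies regularity. We show that it does so at a cost of at least one more exponential.

\begin{theorem} \label{thm:positive}
For all $q \geq 2$ and $k \geq k_0$, some language over $q$ letters has positive pumping constant $k$ but is not accepted by any nondeterministic automaton with fewer than $2^{2^{q^{2^{ck}}}}$ states.
\end{theorem}

All three theorems come from one construction. We fix a periodic template whose period is exponential in $k$ and store information in the words which follow it. Pumping such a word will usually make it jump from one point of the template to another. We do not try to prevent this. Instead, a word which leaves the template is accepted or rejected according to whether its first jump is an edge of a random graph. As in Erd\H{o}s' lower bound for Ramsey numbers~\cite{E}, any set of logarithmically many points then offers both accepted and rejected jumps, so we can always choose one which matches the status of the original word. This leaves only cuts which are a multiple of the period apart, and these can be handled directly.

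We recall the proof of~\eqref{eq:upper} in the next section. The template and the graph are constructed in Section~\ref{sec:graph} and the reduction just described is carried out in Section~\ref{sec:jump}, where we also prove Theorem~\ref{thm:ramsey}. Theorems~\ref{thm:main} and~\ref{thm:positive} are proved in Section~\ref{sec:lists} and we close with some remarks and questions. Logarithms are to base $2$. Our proofs give $c = 10^{-6}$ and $k_0 = 2 \cdot 10^6$, values which we have not tried to optimise.

\section{The upper bound} \label{sec:upper}

Let $R(k)$ be the least $n$ such that every two-colouring of the pairs from an $n$-element set has a monochromatic subset of size $k$. Erd\H{o}s and Szekeres~\cite{ES} showed that $R(k) \leq 4^k$. The following lemma is due to Ehrenfeucht, Parikh and Rozenberg~\cite{EPR}.

\begin{lemma} \label{lem:EPR}
If $L$ and $L'$ have cancellation constant $k$ and agree on all words of length less than $R(k)$, then $L = L'$.
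\end{lemma}

\begin{proof}
Suppose not and let $w$ be a shortest word on which they disagree. Then $w$ has more than $R(k)$ cuts. Colour a pair of cuts red if the corresponding word $w^{(0)}$ is in $L$ and blue otherwise. By the minimality of $w$, using $L'$ in place of $L$ gives the same colouring. Take a monochromatic set of $k$ cuts. It contains a $0$-good pair for $L$ and a $0$-good pair for $L'$. Hence, $w$ is in both languages if the set is red and in neither if it is blue, a contradiction.
\end{proof}

There are at most $q^{R(k)}$ words of length less than $R(k)$, so at most $2^{q^{R(k)}}$ languages have cancellation constant $k$. If $L$ is one of them, then so is every quotient $u^{-1}L = \{z : uz \in L\}$. Since these quotients are the states of the minimal deterministic automaton for $L$, we obtain~\eqref{eq:upper}.

The bound for intersections is similar (closure under intersection for a one-sided form of block pumping is proved in~\cite{CFST}). Suppose that $L$ and $L'$ have block pumping constant $k$, but some set of $R(k)$ cuts contains no pair which works for both. Colouring each pair by a language for which it fails, we find $k$ cuts whose pairs all fail for the same language, which is impossible. Thus, $L \cap L'$ has block pumping constant $R(k)$.

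\section{A Ramsey graph for jumps} \label{sec:graph}

For the rest of the paper, we fix the alphabet $\Sigma = \{0, 1, \dots, q-1\}$ and an integer $k \geq k_0$. Let $\ell$ be the largest power of two with $4 \cdot 10^5 \ell \leq k$, noting that $\ell \geq 4$ and $\ell > ck$, and put
\[N = \ell\, 2^\ell, \qquad P = 3N, \qquad D = 12\ell, \qquad s = 7000\ell.\]

We build the template from two binary sequences indexed by $\Z$, both periodic modulo $N$. The first is a truncated period-doubling sequence,
\[x_n = \log \gcd(n, \ell) \bmod 2.\]
The second is a binary counter: if $n \equiv a\ell + b \pmod N$ with $0 \leq a < 2^\ell$ and $0 \leq b < \ell$, then $y_n$ is the coefficient of $2^b$ in the binary expansion of $a$. Call an integer {\it free} if it is congruent to $2$ modulo $3$ and {\it fixed} otherwise. The {\it template} $T$ is defined on the fixed integers by
\[T_{3n} = x_n, \qquad T_{3n+1} = y_n.\]
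It is periodic modulo $P$, so we may also index it by the fixed elements of $\Z_P$. Its one important property is that it quickly disagrees with its shifts.

\begin{lemma} \label{lem:template}
Let $d$ be a multiple of $3$ which is not a multiple of $P$ and let $g = \gcd(d, \ell)$. Then any $12g$ consecutive integers include a fixed integer $i$ with $T_i \neq T_{i+d}$.
\end{lemma}

\begin{proof}
Write $d = 3d'$, so that $g = \gcd(d', \ell)$. The given interval contains $3n$ for $4g$ consecutive values of $n$ and also contains $3n+1$ for $4g$ consecutive values of $n$.

If $g < \ell$, then $d'$ is an odd multiple of $g$. Choose $n \equiv 2g \pmod{4g}$ with $3n$ in the interval. Then $\gcd(n,\ell) = 2g$ and $\gcd(n + d', \ell) = g$, so $x_n \neq x_{n+d'}$.

If $g = \ell$, then $d' = j\ell$, where $j$ is not a multiple of $2^\ell$. For some integer $a$, the interval contains $3(a\ell + b) + 1$ for all $0 \leq b < \ell$. The residues of $a$ and $a + j$ modulo $2^\ell$ differ in some binary digit $b$, so $y_n \neq y_{n+d'}$ for $n = a\ell + b$.
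\end{proof}

Suppose that a word follows $T$ up to the point $a$ and then continues from the point $b$. The jump is not visible until the two continuations differ. Accordingly, for distinct $a, b \in \Z_P$ with $a \equiv b \pmod 3$, we let $t(a,b)$ be the least $t \geq 0$ such that $a + t$ is fixed and $T_{a+t} \neq T_{b+t}$, and we define the unordered pair
\[\phi(a,b) = \{a + t(a,b),\ b + t(a,b)\} \subseteq \Z_P.\]
Both $t$ and $\phi$ are symmetric in $a$ and $b$. Since $\ell$ divides $P$, the quantity $\gcd(a-b,\ell)$ is well defined and Lemma~\ref{lem:template} gives
\begin{equation} \label{eq:delay}
t(a,b) < 12 \gcd(a - b, \ell) \leq D.
\end{equation}

The map $\phi$ is not injective, so the images of different pairs need not behave independently in a random graph. The main point in the next proof is that every large set contains a positive proportion of pairs on which $\phi$ is injective.

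\begin{lemma} \label{lem:graph}
There is a graph $G$ on $\Z_P$ with the following property. If $S \subseteq \Z_P$ consists of $3s$ elements which are all congruent modulo $3$, then $\phi(a,b)$ is an edge of $G$ for more than $6Ds$ pairs $\{a,b\} \subseteq S$ and a non-edge for more than $6Ds$ such pairs.
\end{lemma}

\begin{proof}
Fix such a set $S$. Let $g$ be the largest divisor of $\ell$ such that some residue class modulo $g$ contains at least $2s$ elements of $S$. If $g = \ell$, let $A$ and $B$ be disjoint subsets of $S$ of size $s$ within this class. If $g < \ell$, the class splits into two classes modulo $2g$, one of which contains at least $s$ and fewer than $2s$ elements of $S$. In this case, let $B$ consist of $s$ of these elements and let $A$ consist of $s$ elements of $S$ outside this class modulo $2g$. Either way, $B$ lies in a single class modulo $g$ and $\gcd(a - b, \ell) \leq g$ for all $a \in A$ and $b \in B$.

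We claim that each pair $\{u,v\}$ equals $\phi(a,b)$ for at most $24$ choices of $(a,b) \in A \times B$. Write $t = t(a,b)$. There are two ways to decide which of $u$ and $v$ is $b + t$. Once this is done, $t$ is determined modulo $g$ and, by~\eqref{eq:delay}, satisfies $0 \leq t < 12g$. This leaves twelve values of $t$, each of which determines $a$ and $b$, proving the claim. It follows that $S$ contains $n \geq s^2/24$ pairs with distinct images under $\phi$.

Now form $G$ by including each edge independently with probability $1/2$. By Hoeffding's inequality, the probability that fewer than $n/4$ of these $n$ images are edges, or fewer than $n/4$ are non-edges, is at most $2e^{-n/8} \leq 2e^{-s^2/192} \leq 2e^{-7\ell s}$. Since $P \leq e^{2\ell}$, there are at most $e^{6\ell s}$ choices for $S$. Therefore, with positive probability, every $S$ has at least $s^2/96 > 72\ell s = 6Ds$ pairs of each kind.
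\end{proof}

Note that the complement of $G$ has the same property.

\section{Deciding by the first jump} \label{sec:jump}

Call a word $w$ over $\Sigma$ {\it valid} if $w_i = T_i$ for all fixed $i$ with $0 \leq i < |w|$ and let $V$ be the set of valid words. The letters in free positions are unrestricted. We say that a set of cuts is {\it aligned} if they are all congruent modulo $P$. If $w$ is valid and $p < r$ are aligned, then $w^{(m)}$ is valid for all $m \geq 0$.

If $w$ is not valid, its {\it first error} is the least fixed position $j$ with $w_j \neq T_j$. We say that $w$ {\it jumps to} $b \in \Z_P$ if $b \equiv j \pmod 3$, $|w| \geq j + D$ and $w_{j+i} = T_{b+i}$ for all $0 \leq i < D$ such that $j+i$ is fixed. By Lemma~\ref{lem:template}, there is at most one such $b$. Moreover, $b \not\equiv j \pmod P$, since $w_j \neq T_j$. When $b$ exists, we call the pair $\{j \bmod P,\ b\}$ the {\it first jump} of $w$.

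Given $K \subseteq V$ and a graph $G$ as in Lemma~\ref{lem:graph}, define
\[L(K,G) = K \cup \{w \notin V : w \text{ has a first jump and it is an edge of } G\}.\]
Whether an invalid word with first error $j$ lies in $L(K,G)$ depends only on $j \bmod P$ and the word $w[j, \min(j+D,|w|))$. The following lemma, which is the key to all our results, shows that to pump $L(K,G)$ we need only be able to pump $K$ at aligned cuts.

\begin{lemma} \label{lem:extend}
Let $K \subseteq V$ and let $E$ be a set of nonnegative integers. Suppose that any six aligned cuts of a valid word include a pair which is $m$-good for $K$ for all $m \in E$. Then any $k$ cuts of any word over $\Sigma$ include a pair which is $m$-good for $L(K,G)$ for all $m \in E$.
\end{lemma}

\begin{proof}
Write $L = L(K,G)$ and suppose that we are given $k$ cuts of a word $w$. Let $j$ be the first error of $w$, or $j = |w|$ if $w$ is valid. If two of the cuts are at least $j + D$, then $w$ is invalid and pumping between them leaves its first $j + D$ letters unchanged, so this pair is $m$-good for all $m$.

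We may therefore assume that at most one cut is at least $j + D$. Call a cut {\it early} if it is at most $j - 2D$. At most $3D$ of our cuts are not early, so, since $k \geq 4 \cdot 10^5 \ell \geq 3D + 45s$, at least $45s$ of them are early. There are two cases.

\medskip
Case 1: Some six early cuts are aligned.

If $w$ is valid, then pumping between aligned cuts keeps it valid. As $L \cap V = K$, the hypothesis provides the required pair. If $w$ is invalid, take any two of the six cuts. Then $w^{(m)}$ consists of a valid word of length congruent to $j$ modulo $P$, followed by $w[j,|w|)$. Its first error is thus in the same position modulo $P$ as that of $w$ and the two words agree from their first errors onwards. Hence, the pair is $m$-good for all $m$.

\medskip
Case 2: No six early cuts are aligned.

The early cuts now occupy at least $9s$ residues modulo $P$, so we may select $3s$ of them which are distinct modulo $P$ and congruent modulo $3$. Fewer than $2D \cdot 3s = 6Ds$ pairs of selected cuts are at distance less than $2D$ in $w$. By Lemma~\ref{lem:graph}, we may therefore choose selected cuts $p < r$ with $r - p \geq 2D$ such that $\phi(p,r)$ is an edge of $G$ if $w \in L$ and a non-edge if $w \notin L$. Since $w^{(1)} = w$, it suffices to show that, for every $m \neq 1$, the word $w^{(m)}$ is invalid and has first jump $\phi(p,r)$. Let $t = t(p,r)$, recalling that $t < D$.

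Since $r + 2D \leq j$, the word $w^{(0)}$ begins with $w[0,p)\,w[r,r+2D)$, and its letter in position $p + i$ is $T_{r+i}$ whenever $0 \leq i < 2D$ and $p + i$ is fixed. Its first error is therefore $p + t$. As $t + D < 2D$, it jumps to $r + t$, so its first jump is $\phi(p,r)$.

If $m \geq 2$, then, since $r - p \geq 2D$, the word $w^{(m)}$ begins with $w[0,r)\,w[p,p+2D)$. By the same reasoning, its first error is $r + t$ and it jumps to $p + t$. Its first jump is again $\phi(p,r)$, completing the proof.
\end{proof}

We can already deduce our second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Take $q = 2$. Let $K$ be the set of valid words of length at least $P$. Each of $\emptyset$, $V$ and $K$ satisfies the hypothesis of Lemma~\ref{lem:extend} with $E = \{0,1,2,\dots\}$. This is immediate for $\emptyset$ and $V$, while for $K$ we may use the last two of the six cuts, both of which are at least $P$.

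For (i), the languages $L(\emptyset, G)$ and $L(K,G)$ are distinct, but agree on all words of length less than $P$, and $P > 2^{ck}$.

For (ii), let $\overline{G}$ be the complement of $G$. Then $L(V,G) \cap L(V,\overline{G}) = V$. Consider a valid word of length $2P$ and the $N$ cuts $0, 3, \dots, P - 3$. Since $D \leq P$, Lemma~\ref{lem:template} shows that deleting the part between any two of these cuts gives an invalid word. Every cancellation constant for $V$ therefore exceeds $N > 2^{ck}$.
\end{proof}

\section{Lists of rows} \label{sec:lists}

To gain the remaining exponentials, we treat each period of the template as a single letter from a much larger alphabet and form lists of these letters. Gaining an exponential by listing words from a previous level is a familiar device, used by Stockmeyer~\cite{S} and, in connection with unavoidable patterns, by Carayol and G\"oller~\cite{CG} and Conlon, Fox and Sudakov~\cite{CFS}. The extra difficulty here is that a pump may splice two of the listed words together. We control this by writing each word twice.

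A {\it row} is a valid word of length $P$. Every valid word is a concatenation of rows, followed by a possibly empty valid word of length less than $P$. Let $\Lambda = \Sigma^{N/2}$ and $Q = |\Lambda|$. Since $\ell \geq 4$, we have $Q \geq (q^{2^\ell})^2$ and, therefore,
\begin{equation} \label{eq:Q}
\min(\lfloor Q/2 \rfloor,\ Q - 2) \geq q^{2^\ell} \geq q^{2^{ck}}.
\end{equation}
We say that a row has {\it label} $v \in \Lambda$ if its $N$ free letters spell $vv$. All other rows are {\it unlabelled}. For a valid word $w$, let $\lambda(w)$ be the word over $\Lambda$ formed by reading the labels of its labelled rows in order.

\begin{lemma} \label{lem:rows}
Any five aligned cuts of a valid word $w$ include a pair such that
\begin{enumerate}
\item[(i)] every letter of $\lambda(w^{(0)})$ occurs in $\lambda(w)$, and
\item[(ii)] there is a factorisation $\lambda(w) = XYZ$, with $Y$ possibly empty, such that $\lambda(w^{(m)}) = XY^mZ$ for all $m \geq 1$.
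\end{enumerate}
\end{lemma}

\begin{proof}
Regard a cut $p$ as lying in the row which contains the letter $w_p$, if there is one. Aligned cuts lie in different rows and at most one of them lies in no row. We may therefore take four cuts which, from left to right, split their rows as $a_1b_1, \dots, a_4b_4$. The words $a_i$ all have the same length, so every $a_ib_j$ is a row.

We claim that there are $i < j$ such that each of $a_ib_j$ and $a_jb_i$ is either unlabelled or equal to one of $a_ib_i$ and $a_jb_j$. This is clear if $a_i = a_j$ or $b_i = b_j$ for some $i < j$, so assume that the $a_i$ are distinct and the $b_i$ are distinct. Either the $a_i$ contain the first $N/2$ free positions of a row or the $b_i$ contain the last $N/2$. In the first case, each $a_i$ is a prefix of at most one labelled row and, in the second, each $b_j$ is a suffix of at most one labelled row. Thus, $a_ib_j$ is labelled for at most four ordered pairs $(i,j)$. As there are six pairs $i < j$, one of them has both $a_ib_j$ and $a_jb_i$ unlabelled, proving the claim.

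For this pair, write $w = u\,(a_ib_i)\,v\,(a_jb_j)\,z$, where $u$ and $v$ are concatenations of rows. Then $w^{(0)} = u\,(a_ib_j)\,z$, which gives (i). For $m \geq 1$,
\[w^{(m)} = u\,(a_ib_i)\,v\,\big((a_jb_i)\,v\big)^{m-1}\,(a_jb_j)\,z.\]
Hence, (ii) holds with $Y = \lambda(v)$ if $a_jb_i$ is unlabelled, with $Y = \lambda(a_ib_iv)$ if $a_jb_i = a_ib_i$ and with $Y = \lambda(va_jb_j)$ if $a_jb_i = a_jb_j$.
\end{proof}

To count states, we use the standard fooling set argument (see~\cite{B}).

\begin{lemma} \label{lem:fool}
Suppose that $u_1, \dots, u_n$ and $v_1, \dots, v_n$ are words such that $u_iv_j \in L$ if and only if $i = j$. Then every nondeterministic automaton accepting $L$ has at least $n$ states.
\end{lemma}

\begin{proof}
For each $i$, fix an accepting run on $u_iv_i$ and record its state after reading $u_i$. If the same state were recorded for $i \neq j$, the automaton would accept $u_iv_j$.
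\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lfloor Q/2 \rfloor$ disjoint pairs of labels and say that two labels {\it clash} if they form one of these pairs. Let $K$ be the set of valid words $w$ such that no two letters of $\lambda(w)$ clash. We check the hypothesis of Lemma~\ref{lem:extend} with $E = \{0,1,2,\dots\}$.

Consider six aligned cuts of a valid word $w$. If $w \in K$, take the pair given by Lemma~\ref{lem:rows}. Then no $w^{(m)}$ has a label which is absent from $w$, so $w^{(m)} \in K$ for all $m \geq 0$. If $w \notin K$, fix two rows of $w$ with clashing labels. At least four cuts lie outside these rows and each of them is before, between or after the two rows. Some two lie in the same one of these three regions. If we pump between them, both rows survive as rows of $w^{(m)}$, so $w^{(m)} \notin K$ for all $m \geq 0$.

By Lemma~\ref{lem:extend}, $L = L(K,G)$ has block pumping constant $k$. For each set $S$ consisting of one label from each of the fixed pairs, let $u_S$ be a concatenation of the rows with labels in $S$. The word $u_Su_{S'}$ is always valid and it has no clash precisely when $S = S'$. Since $L \cap V = K$, Lemma~\ref{lem:fool} shows that every nondeterministic automaton for $L$ has at least $2^{\lfloor Q/2 \rfloor}$ states. Together with~\eqref{eq:Q} and~\eqref{eq:upper}, this proves the theorem.
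\end{proof}

For positive pumping, Lemma~\ref{lem:rows} allows us to use any property of $\lambda(w)$ which is unaffected by repeating a factor. We use the recursive invariant from the solution of the word problem for free idempotent semigroups, which goes back to Green and Rees~\cite{GR}, and include the short proof of what we need.

Let $\tau$ take some fixed value on the empty word. For a nonempty word $U$, let $U'a$ be the shortest prefix and $bU''$ the shortest suffix containing every letter of $U$, where $a$ and $b$ are letters. Both $U'$ and $U''$ have one fewer distinct letter than $U$, so we may recursively define
\[\alpha(U) = (\tau(U'), a), \qquad \beta(U) = (b, \tau(U'')), \qquad \tau(U) = (\alpha(U), \beta(U)).\]
Observe that if $U$ and $W$ are nonempty and have the same set of letters, then
\begin{equation} \label{eq:concat}
\tau(UW) = (\alpha(U), \beta(W)).
\end{equation}

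\begin{lemma} \label{lem:band}
For all words $X$, $Y$, $Z$ and all $m \geq 1$, $\tau(XY^mZ) = \tau(XYZ)$. Moreover, on the words whose set of letters is a given set of size $n \geq 2$, the maps $\alpha$ and $\beta$ take the same number of values and this number is at least $2^{2^{n-2}}$.
\end{lemma}

\begin{proof}
We prove the first statement by induction on the number of distinct letters in $XYZ$, the empty case being trivial. Consider the shortest prefix of $XYZ$ containing all of its letters. If it is a prefix of $XY$, then it is also the corresponding prefix of $XY^mZ$. Otherwise, it has the form $XYZ'a$, the corresponding prefix of $XY^mZ$ is $XY^mZ'a$ and $\tau(XY^mZ') = \tau(XYZ')$ by induction. In both cases, $\alpha(XY^mZ) = \alpha(XYZ)$. The argument for $\beta$ is symmetric.

Let $A_n$ and $B_n$ be the numbers of values taken by $\alpha$ and $\beta$ on words with a given set of $n$ letters. By~\eqref{eq:concat}, $\tau$ takes $A_nB_n$ values on these words. Therefore, $A_1 = B_1 = 1$ and $A_{n+1} = B_{n+1} = (n+1)A_nB_n$. In particular, $A_2 = 2$ and $A_{n+1} \geq A_n^2$, which gives the required bound.
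\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Call a word over $\Lambda$ {\it full} if it contains every label. Let $\alpha_1, \dots, \alpha_n$ and $\beta_1, \dots, \beta_n$ be the values taken by $\alpha$ and $\beta$ on full words, where $n \geq 2^{2^{Q-2}}$ by Lemma~\ref{lem:band}. Let $K$ be the set of valid words $w$ such that $\lambda(w)$ is full and $\tau(\lambda(w)) = (\alpha_i, \beta_i)$ for some $i$. By Lemma~\ref{lem:rows}(ii) and Lemma~\ref{lem:band}, $K$ satisfies the hypothesis of Lemma~\ref{lem:extend} with $E = \{1, 2, \dots\}$. Hence, $L = L(K,G)$ has positive pumping constant $k$.

For each $i$, choose concatenations of rows $u_i$ and $v_i$ such that $\lambda(u_i)$ and $\lambda(v_i)$ are full, $\alpha(\lambda(u_i)) = \alpha_i$ and $\beta(\lambda(v_i)) = \beta_i$. The word $u_iv_j$ is valid and, by~\eqref{eq:concat}, $\tau(\lambda(u_iv_j)) = (\alpha_i, \beta_j)$. It is therefore in $L$ if and only if $i = j$. The result now follows from Lemma~\ref{lem:fool} and~\eqref{eq:Q}.
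\end{proof}

\section{Concluding remarks}

{\bf Syntactic monoids.}
The syntactic monoid of a regular language can be exponentially larger than its minimal automaton, but in our setting it obeys a bound of the same form. Suppose that $L$ has cancellation constant $k$ and that $u$ and $v$ satisfy $xuz \in L \Leftrightarrow xvz \in L$ for all $x$ and $z$ of length less than $R(k)$. Applying Lemma~\ref{lem:EPR} to $(xu)^{-1}L$ and $(xv)^{-1}L$ removes the restriction on $z$. Applying it again to $\{x : xuz \in L\}$ and $\{x : xvz \in L\}$ removes the restriction on $x$. The syntactic monoid of $L$ therefore has at most $2^{q^{2R(k)}}$ elements. By Theorem~\ref{thm:main}, its largest possible size is again $2^{q^{2^{\Theta(k)}}}$.

\vspace{3mm}
{\bf The top exponent.}
We have shown that $2^{ck} \leq \log\log f(k,2) \leq R(k)$. Most of the loss in our constant $c$ comes from fitting the random graph to a binary template. It would be interesting to know whether $\log\log f(k,2)$ and $R(k)$ have the same exponential rate of growth, a question which might be answered without determining either rate.

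\vspace{3mm}
{\bf Positive pumping.}
The language $L$ in the proof of Theorem~\ref{thm:positive} also separates the pumping constants themselves. A shortest word in $K$ has at least $Q$ rows and deleting the part between any two row boundaries gives a word outside $L$. Every cancellation constant for $L$ therefore exceeds $Q$, which is double exponential in its positive pumping constant $k$. We have not proved an upper bound to accompany Theorem~\ref{thm:positive} and leave this as an open problem.

\begin{question}
Is every binary language with positive pumping constant $k$ accepted by a deterministic automaton with $2^{2^{2^{2^{O(k)}}}}$ states?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} J.-C. Birget, Intersection and union of regular languages and state complexity, {\it Inform. Process. Lett.} {\bf 43} (1992), 185--190.

\bibitem{CG} A. Carayol and S. G\"oller, On long words avoiding Zimin patterns, in {\it Proceedings of STACS 2017}.

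\bibitem{CFST} C. H. Chak, R. Freivalds, F. Stephan and H. Tan Wan Yik, On block pumpable languages, {\it Theoret. Comput. Sci.} {\bf 609} (2016), 272--285.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Tower-type bounds for unavoidable patterns in words, {\it Trans. Amer. Math. Soc.} {\bf 372} (2019), 6213--6229.

\bibitem{DJ} J. Dassow and I. Jecker, Operational complexity and pumping lemmas, {\it Acta Inform.} {\bf 59} (2022), 337--355.

\bibitem{EPR} A. Ehrenfeucht, R. Parikh and G. Rozenberg, Pumping lemmas for regular sets, {\it SIAM J. Comput.} {\bf 10} (1981), 536--541.

\bibitem{E} P. Erd\H{o}s, Some remarks on the theory of graphs, {\it Bull. Amer. Math. Soc.} {\bf 53} (1947), 292--294.

\bibitem{ES} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry, {\it Compositio Math.} {\bf 2} (1935), 463--470.

\bibitem{GR} J. A. Green and D. Rees, On semi-groups in which $x^r = x$, {\it Proc. Cambridge Philos. Soc.} {\bf 48} (1952), 35--40.

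\bibitem{HLS} A. Hobor, E. Li and F. Stephan, Pumping, with or without choice, in {\it Proceedings of APLAS 2019}.

\bibitem{HR} M. Holzer and C. Rauch, On minimal pumping constants for regular languages, arXiv:2309.02757.

\bibitem{S} L. J. Stockmeyer, {\it The complexity of decision problems in automata theory and logic}, PhD thesis, MIT, 1974.

\bibitem{V} S. Varricchio, A pumping condition for regular sets, {\it SIAM J. Comput.} {\bf 26} (1997), 764--771.

\end{thebibliography}

\end{document}
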